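\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\renewcommand{\theproposition}{\Alph{proposition}}
\newtheorem{lemma}{Lemma}

\newcommand{\one}{\mathbf 1}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cD}{\mathcal D}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ad}{\operatorname{Ad}}

\title[A short proof of convergence to the flip]{A short proof of convergence to the flip for the quasi-regular representation of a semisimple group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be the representation of a semisimple group $G$ over a local field on $L^2(G/P)$, where $P$ is a minimal parabolic subgroup. Bendikov, Boyer and Pittet proved that the integral of $\pi(g)\otimes\pi(g^{-1})$ over the ball of radius $n$, divided by a suitable power of $n$, converges to a positive multiple of the flip. We obtain the convergence from one identity and the Stone--Weierstrass theorem, without using irreducibility, Schur's lemma or interpolation. We also prove directly the growth estimate for the Harish-Chandra function, which the original proof takes from the theory of tempered representations.
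\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a non-compact semisimple group with finite centre over a local field. This means the group of rational points of a connected semisimple algebraic group, or a connected semisimple Lie group with finite centre. Let $P$ be a minimal parabolic subgroup and $K$ a maximal compact subgroup with $G=KP$. Let $\nu$ be the $K$-invariant probability measure on $Y=G/P$, and $\pi$ the quasi-regular representation on $L^2(Y,\nu)$. Fix a Haar measure $dg$ and a point $x_0$ of the symmetric space or Bruhat--Tits building of $G$. Put
\[
L(g)=\dist(x_0,gx_0),\qquad B_n=\{g\in G: L(g)\le n\}.
\]
Let $F$ be the flip $\varphi\otimes\psi\mapsto\psi\otimes\varphi$ of $L^2(Y)\otimes L^2(Y)=L^2(Y^2)$.

\begin{theorem}[Bendikov--Boyer--Pittet {\cite[Theorem 1.3]{BBP}}]
There are an integer $d\ge1$ and a number $f>0$, independent of $K$ and $x_0$, such that
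\[
\lim_{n\to\infty}\ \frac{f}{n^d}\int_{B_n}\pi(g)\otimes\pi(g^{-1})\,dg=F
\]
in the weak operator topology.
\end{theorem}

\subsection*{Previous work}
Boyer and Garncarek \cite{BG} proved asymptotic Schur orthogonality relations for boundary representations of hyperbolic groups. For $K$-finite vectors in tempered irreducible representations of $G$, such relations are due to Kazhdan and Yom Din \cite{KYD} over non-Archimedean fields and to Aubert and La Rosa \cite{ALR} over Archimedean fields. Kazhdan and Yom Din also treated all vectors of $\pi$ \cite[Theorem 1.11]{KYD}. This amounts to the Theorem tested on pure tensors, for their radius function. Their method has since been applied to free groups \cite{De} and Heisenberg groups \cite{MM}. Lattices are treated by a different method in \cite{BBP2}.

The only proof of the Theorem that I know of is the one in \cite{BBP}. It has four ingredients:
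\begin{enumerate}
\item[(a)] the irreducibility of $\pi$, which is quoted;
\item[(b)] a norm bound, obtained by Riesz--Thorin interpolation;
\item[(c)] weak compactness and an asymptotic form of Schur's lemma, which identify the limit;
\item[(d)] the growth of $\int_{B_n}\Xi^2$, where $\Xi(g)=\langle\pi(g)\one,\one\rangle$ is the Harish-Chandra function. This is quoted from \cite[Theorem 1.7 and Lemma 6.1]{KYD}, and rests on the asymptotic expansions of matrix coefficients of tempered representations.
\end{enumerate}

\subsection*{What is new}
The contribution of this paper is the proof. It dispenses with (a) and (c), replaces (b) by the Cauchy--Schwarz inequality, and proves (d).

The idea is that the normalised average, composed with $F$, is a doubly stochastic operator. A direct computation shows that it almost fixes the functions $\pi(s)\one\otimes\pi(t)\one$. The continuous functions almost fixed by a family of doubly stochastic operators form an \emph{algebra}, so it is enough that these particular functions separate points. This gives convergence in the strong operator topology, and the irreducibility of $\pi$ becomes a corollary.

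That argument is Section~\ref{s:flip}, and a reader who quotes (d), as \cite{BBP} does, can skip Section~\ref{s:growth}. There we prove (d) from three textbook facts, none of which concerns the asymptotics of matrix coefficients. Monotonicity reduces the problem to one ray at a time, so no analysis near the walls of the Weyl chamber is needed.

The following ideas are borrowed. Testing positive operators on a separating family is the principle behind Korovkin's theorem \cite{Ko}. The constancy of $T(E)\one$ in Lemma~\ref{l:marg} is observed in \cite[Proposition 5.1]{BBP}. Lemma~\ref{l:ray} is a stripped-down case of Harish-Chandra's method of the constant term, phrased with Jacquet modules. Everything we need from these sources is proved below.

\section{Notation}\label{s:not}

For the structure theory see \cite{He}, \cite[Chapter 2]{GV} and \cite{Ti,Ca}. Write $P=ZN$, where $N$ is the unipotent radical and $Z$ is the centraliser of a maximal split torus. Choose a point $o$ in the flat or apartment of this torus, special in the non-Archimedean case. \emph{Until Section~\ref{s:end} we take $x_0=o$ and $K=\operatorname{Stab}_G(o)$.} Then $G=NZK$, the group $K$ is transitive on $Y$, and $L$ is $K$-bi-invariant. The Weyl group $W$ has representatives in $K$.

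Identify the flat or apartment with a Euclidean space $\fa$ with origin $o$, of dimension $r\ge1$. The group $Z$ acts on it through a group of translations $\Lambda=Z/(Z\cap K)$. In the Archimedean case $\Lambda=\fa$, and we put $a_\lambda=\exp\lambda$. Otherwise $\Lambda$ is a lattice in $\fa$, and $a_\lambda\in Z$ denotes any lift of $\lambda$. In both cases $L(a_\lambda)=|\lambda|$.

Let $\fa^+$ be the open Weyl chamber such that conjugation by $a_\lambda$ \emph{contracts} $N$ for $\lambda\in\Lambda\cap\fa^+$. We call these $\lambda$ \emph{regular}, and we put $\Lambda^+=\Lambda\cap\overline{\fa^+}$. Conjugation by $a_\lambda$ multiplies volumes in $N$ by $e^{-2\rho(\lambda)}$, where $\rho$ is a linear form on $\fa$. This form is strictly dominant for $\fa^+$, so its stabiliser in $W$ is trivial.

Let $b\in Y$ be the coset $P$, and put $c_g=\pi(g)\one=(dg_*\nu/d\nu)^{1/2}$. The function $c_g(x)$ is positive and continuous in $(g,x)$, and $c_k=\one$ for $k\in K$. We have
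\begin{equation}\label{e:coc}
(\pi(g)\varphi)(x)=c_g(x)\,\varphi(g^{-1}x),\qquad
c_{ha_\lambda}(b)=e^{-\rho(\lambda)}\quad(h\in N,\ \lambda\in\Lambda).
\end{equation}
Note that $0<\Xi(g)=\Xi(g^{-1})\le1$ and that $G$ is unimodular. For a relatively compact Borel set $E\subset G$ put
\[
T(E)=\int_E\pi(g)\otimes\pi(g^{-1})\,dg,\qquad v(E)=\int_E\Xi(g)^2\,dg,\qquad V(n)=v(B_n).
\]

\section{Convergence to the flip}\label{s:flip}

On $G\times Y^2$ consider the measure $\omega$ and the two maps $\xi,\eta$ to $Y^2$ given by
\[
d\omega=c_g(x)\,c_{g^{-1}}(y)\,dg\,d\nu(x)\,d\nu(y),\qquad \xi=(x,y),\qquad \eta=(gy,\,g^{-1}x).
\]
By \eqref{e:coc}, for continuous functions $\Phi,\Psi$ on $Y^2$,
\begin{equation}\label{e:couple}
\langle T(E)F\Phi,\Psi\rangle=\int_{E\times Y^2}\Phi(\eta)\,\overline{\Psi(\xi)}\,d\omega .
\end{equation}

\begin{lemma}\label{l:marg}
Suppose that $E=E^{-1}=KEK$. Then both $\xi$ and $\eta$ push $\omega|_{E\times Y^2}$ forward to $v(E)\,\nu\otimes\nu$. Moreover $\|T(E')\|\le v(E)$ for every Borel set $E'\subset E$.
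\end{lemma}

\begin{proof}
For $k,l\in K$, the substitution $g\mapsto kgl^{-1}$ shows that $\pi(k)\otimes\pi(l)$ fixes the function $T(E)\one=\int_E c_g\otimes c_{g^{-1}}\,dg$. So this function is constant, with value $\langle T(E)\one,\one\rangle=v(E)$. Also $T(E)^*=T(E^{-1})=T(E)$. Taking $\Phi=\one$, and then $\Psi=\one$, in \eqref{e:couple} gives the first claim. The second follows by applying Cauchy--Schwarz to \eqref{e:couple} for $E'$.
\end{proof}

\begin{lemma}\label{l:sep}
The functions $c_s$, $s\in G$, separate the points of $Y$.
\end{lemma}

\begin{proof}
Suppose that $c_s(x)=c_s(y)$ for all $s$. By the Bruhat decomposition, $(x,y)=(gb,gwb)$, where $g\in G$ and $w\in K$ represents an element of $W$. By \eqref{e:coc}, $c_{ga}(gz)=c_g(gz)\,c_a(z)$ for $a\in G$ and $z\in Y$. So, taking $s=g$ and $s=ga_\lambda$, we get $c_{a_\lambda}(b)=c_{a_\lambda}(wb)=c_{w^{-1}a_\lambda w}(b)$. This says that $\rho(\lambda)=\rho(w^{-1}\lambda)$ for all $\lambda\in\Lambda$. Hence $w$ is trivial in $W$, and $x=y$.
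\end{proof}

\begin{proposition}\label{p:flip}
If $V(n-1)/V(n)\to1$, then $M_n=T(B_n)/V(n)$ converges strongly to $F$.
\end{proposition}

\begin{proof}
Let $\omega_n$ be the restriction of $\omega/V(n)$ to $B_n\times Y^2$. By Lemma~\ref{l:marg}, it is a probability measure under which $\xi$ and $\eta$ both have law $\nu\otimes\nu$, and $\|M_n\|\le1$. For $\Phi\in C(Y^2,\mathbb R)$ put
\[
D_n(\Phi)=\|\Phi(\eta)-\Phi(\xi)\|_{L^2(\omega_n)}.
\]
By \eqref{e:couple}, $\langle M_nF\Phi-\Phi,\Psi\rangle=\int(\Phi(\eta)-\Phi(\xi))\,\overline{\Psi(\xi)}\,d\omega_n$. Hence
\begin{equation}\label{e:D}
\|M_nF\Phi-\Phi\|_2\le D_n(\Phi).
\end{equation}
Each $D_n$ is a seminorm that vanishes on constants, and
\[
D_n(\Phi\Psi)\le\|\Phi\|_\infty D_n(\Psi)+\|\Psi\|_\infty D_n(\Phi).
\]
So $\mathcal A=\{\Phi: D_n(\Phi)\to0\}$ is a unital subalgebra of $C(Y^2,\mathbb R)$.

Let $s,t\in G$ and take the unit vector $\Phi=c_s\otimes c_t$. Since
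$\langle\pi(g)c_t,c_s\rangle=\langle\pi(g^{-1})c_s,c_t\rangle=\Xi(s^{-1}gt)$, expanding the square gives the identity
\begin{equation}\label{e:key}
D_n(\Phi)^2=2-2\langle M_nF\Phi,\Phi\rangle=2-2\,\frac{v(s^{-1}B_nt)}{V(n)} .
\end{equation}
The set $s^{-1}B_nt$ contains $B_{n-L(s)-L(t)}$, so
\[
D_n(\Phi)^2\le 2-2\,\frac{V(n-L(s)-L(t))}{V(n)}\longrightarrow0 .
\]

Thus $\mathcal A$ contains all the functions $c_s\otimes\one$ and $\one\otimes c_t$. By Lemma~\ref{l:sep} and the Stone--Weierstrass theorem, $\mathcal A$ is uniformly dense in $C(Y^2,\mathbb R)$, so its complex span is dense in $L^2(Y^2)$. By \eqref{e:D} and $\|M_n\|\le1$, we get $M_nF\to I$ strongly. As $F^2=I$, this is the claim.
\end{proof}

\section{Growth of the Harish-Chandra function}\label{s:growth}

\begin{proposition}\label{p:growth}
There are an integer $d\ge1$ and a number $f>0$ such that $V(n)\sim n^d/f$.
\end{proposition}

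We use three standard facts.

\smallskip\noindent
\textbf{(F1) Integration in Cartan coordinates.} For every $K$-bi-invariant Borel function $\phi\ge0$,
\[
\int_G\phi(g)\,dg=\int_{\Lambda^+}\phi(a_\lambda)\,e^{2\rho(\lambda)}J(\lambda)\,d\lambda ,
\]
where $d\lambda$ is Lebesgue or counting measure. The function $J$ is bounded, and tends to a limit $J_\infty>0$ as the distance from $\lambda$ to the walls tends to infinity. Indeed, in the Archimedean case $J$ is a positive multiple of $\prod_{\alpha>0}(1-e^{-2\alpha})^{\dim\fg_\alpha}$ \cite[Ch.~I, Theorem 5.8]{He}. In the non-Archimedean case $J(\lambda)$ is positive and depends only on the stabiliser of $\lambda$ in $W$; see \cite[(3.2.15)]{Ma} and \cite[\S3.3]{Ti}.

\smallskip\noindent
\textbf{(F2) Comparison of the Iwasawa and Cartan decompositions.} If $Ka_\lambda K$ meets $Na_\mu K$, then $\mu$ lies in the convex hull of $W\lambda$. See \cite[Ch.~IV, Theorem 10.5]{He}, of which this is the easy inclusion, and \cite[(4.4.4)]{BT}.

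\smallskip\noindent
\textbf{(F3) The Harish-Chandra and Satake homomorphisms are onto the $W$-invariants.} Let $R$ be the symmetric algebra $S(\fa_{\mathbb C})$ in the Archimedean case. Otherwise let $R$ be the group algebra $\mathbb C[\Lambda]$, with basis $([\mu])_{\mu\in\Lambda}$. Let $q\in R^W$.
\begin{itemize}
\item Archimedean case \cite[Ch.~II, Theorem 5.18]{He}. Let $\fg,\fk,\fn$ be the Lie algebras of $G,K,N$, and $U$ the enveloping algebra of $\fg_{\mathbb C}$. Let $q^\rho$ be the image of $q$ under the automorphism of $R$ that sends each $\mu\in\fa$ to $\mu+\rho(\mu)$. There is a $K$-invariant $Q\in U$ with $Q-q^\rho\in\fn U+U\fk$.
\item Non-Archimedean case \cite[Theorem 4.1]{Ca}. Define $\mu_g\in\Lambda$ by $g\in Na_{\mu_g}K$. There is a compactly supported $K$-bi-invariant function $\phi$ with
$q=\sum_{gK\in G/K}\phi(g)\,e^{-\rho(\mu_g)}\,[\mu_g]$.
\end{itemize}
(The signs in front of $\rho$ reflect our convention that $\fa^+$ contracts $N$.)

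\smallskip
For $\lambda\in\Lambda$ put
\[
S_\lambda=e^{\rho(\lambda)}\pi(a_\lambda),\qquad u(\lambda)=\langle S_\lambda\one,\one\rangle=e^{\rho(\lambda)}\,\Xi(a_\lambda).
\]
By (F1), $V(n)$ is the integral of $u^2J$ over $\{\lambda\in\Lambda^+:|\lambda|\le n\}$. We show that $u$ is monotone and grows like an integer power along each regular ray.

\begin{lemma}\label{l:mon}
For $\mu\in\Lambda$ and $\lambda\in\Lambda^+$ we have $u(\mu+\lambda)\ge u(\mu)$. In particular $u(\lambda)\ge1$.
\end{lemma}

\begin{proof}
Let $k\in K$ and write $ka_\lambda\in Na_{\lambda'}K$. By \eqref{e:coc} and (F2),
$(S_\lambda\one)(k^{-1}b)=e^{\rho(\lambda)-\rho(\lambda')}\ge1$. So $S_\lambda\one\ge\one$. Now apply $S_\mu$, which preserves positivity, and integrate over $Y$.
\end{proof}

\begin{lemma}\label{l:ray}
Let $\lambda$ be regular. There are $\gamma_\lambda>0$ and an integer $m_\lambda\ge0$ such that $u(t\lambda)\sim\gamma_\lambda t^{m_\lambda}$ as the integer $t$ tends to $+\infty$.
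\end{lemma}

\begin{proof}
Throughout, ``resp.'' introduces the non-Archimedean version of a statement. Let $\cD$ be the space of smooth (resp.\ locally constant) functions on $Y$. Let $\cD_N$ be the span of the functions $\pi(X)\varphi$ with $X\in\fn$ (resp.\ $\pi(h)\varphi-\varphi$ with $h\in N$), where $\varphi\in\cD$. By \eqref{e:coc}, all elements of $\cD_N$ vanish at $b$.

The algebra $R$ acts on the $(Z\cap K)$-invariant elements of $\cD$: an element $\mu\in\fa$ acts by $\frac{d}{dt}S_{t\mu}|_{t=0}=\pi(\mu)+\rho(\mu)$ (resp.\ $[\mu]$ acts by $S_\mu$). These operators preserve $\cD_N$, because $Z$ normalises $N$. Let $\varepsilon\colon R\to\mathbb C$ be the algebra homomorphism with $\varepsilon(\mu)=0$ (resp.\ $\varepsilon([\mu])=1$) for all $\mu$. Since $(S_\mu\varphi)(b)=\varphi(b)$, we have $(q\one)(b)=\varepsilon(q)$ for $q\in R$.

\emph{Step 1. If $q\in R^W$ and $\varepsilon(q)=0$, then $q\one\in\cD_N$.}
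By (F3), $q\one$ is congruent modulo $\cD_N$ to $\pi(Q)\one$ (resp.\ $\sum_{gK}\phi(g)\pi(g)\one$). This function is $K$-invariant, hence constant. Evaluating at $b$ shows that the constant is $\varepsilon(q)=0$.

\emph{Step 2. Let $\ell=|W|$, and let $z=\lambda$ (resp.\ $z=[\lambda]-1$). Then $z^\ell\one\in\cD_N$.}
Expanding $\prod_{w\in W}(z-wz)=0$ in $R$ gives
\[
z^\ell=z^{\ell-1}q_1-z^{\ell-2}q_2+\dots\pm q_\ell ,
\]
where the $q_j$ are the elementary symmetric functions of the elements $wz$. They are $W$-invariant and $\varepsilon(q_j)=0$, so Step~1 applies to each of them.

\emph{Step 3. The function $y(t)=u(t\lambda)$ is a polynomial plus $o(1)$.}
Here $t\ge0$ is real (resp.\ an integer). The $\ell$-th derivative (resp.\ forward difference) of $y$ is $\langle S_{t\lambda}z^\ell\one,\one\rangle$. By Step~2, it suffices to estimate $\langle S_{t\lambda}\psi,\one\rangle$ when $\psi$ is one of the functions spanning $\cD_N$. Write $a=a_{t\lambda}$.

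In the non-Archimedean case, for $h\in N$ and large $t$, the element $aha^{-1}$ lies in the open subgroup $K$. Then $\langle\pi(a)\pi(h)\varphi,\one\rangle=\langle\pi(a)\varphi,\one\rangle$. So the $\ell$-th difference of $y$ is eventually zero, and $y$ is eventually a polynomial.

In the Archimedean case there is $\delta>0$ such that $\Ad(a)X=O(e^{-\delta t})$ for $X\in\fn$. Since $\pi(a)$ preserves positivity,
\begin{align*}
|\langle S_{t\lambda}\pi(X)\varphi,\one\rangle|
&=|\langle S_{t\lambda}\varphi,\pi(\Ad(a)X)\one\rangle|\\
&\le\|\varphi\|_\infty\,\|\pi(\Ad(a)X)\one\|_\infty\,y(t)=O(e^{-\delta t}y(t)).
\end{align*}
Thus $y^{(\ell)}=O(e^{-\delta t}y)$. As $\Xi\le1$, we have $y=O(e^{\beta t})$ for some $\beta$. As long as $\beta\ge\delta$, integrating $\ell$ times improves $\beta$ to $\beta-\delta/2$. So we may take $\beta<\delta$, and then $y^{(\ell)}$ decays exponentially. Integrating it $\ell$ times from $+\infty$ shows that $y$ is a polynomial plus $o(1)$.

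Finally, $y\ge1$ by Lemma~\ref{l:mon}. So in both cases the polynomial is non-zero and has a positive leading coefficient.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:growth}]
Write $H\prec H'$ if $H'-H\in\fa^+$. Given a regular $\lambda$, choose an integer $j\ge1$ such that $H\prec j\lambda$ whenever $|H|\le1$. By Lemmas~\ref{l:mon} and~\ref{l:ray},
\begin{equation}\label{e:dom}
\sup_{\mu\in\Lambda,\ |\mu|\le n}u(\mu)\le u(j\lceil n\rceil\lambda)=O(n^{m_\lambda}).
\end{equation}
In particular $m_{\lambda'}\le m_\lambda$ for all regular $\lambda,\lambda'$. So $m_\lambda=m$ does not depend on $\lambda$.

For $H\in\fa$ let $\lfloor H\rfloor=H$ in the Archimedean case. Otherwise let $\lfloor H\rfloor\in\Lambda$ be obtained by rounding down the coordinates of $H$ in a fixed basis of $\Lambda$. We claim that for every $H\in\fa^+$ the limit
\[
p(H)=\lim_{n\to\infty}n^{-m}u(\lfloor nH\rfloor)
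\]
exists and is positive. Let $\theta>1$. The rays through regular elements are dense in $\fa^+$. Approximating $\theta^{-1/2}H$, we therefore find a regular $\lambda$ and $t>0$ with $t\lambda\prec H\prec\theta t\lambda$. For large $n$ we then have $\lceil tn\rceil\lambda\prec\lfloor nH\rfloor\prec\lceil\theta tn\rceil\lambda$. By the two lemmas, every limit point of $n^{-m}u(\lfloor nH\rfloor)$ lies between $\gamma_\lambda t^m$ and $\theta^m\gamma_\lambda t^m$. So the upper and lower limits are positive and finite, and their ratio is at most $\theta^m$. Letting $\theta\to1$ proves the claim.

Let $J_n$ be equal to $J$ on $\{\mu\in\Lambda^+:|\mu|\le n\}$ and to zero elsewhere. If $\Lambda$ is a lattice, normalise Lebesgue measure so that it has covolume $1$. By (F1),
\[
\frac{V(n)}{n^{r+2m}}=\int_{\fa}\Big(\frac{u(\lfloor nH\rfloor)}{n^m}\Big)^2J_n(\lfloor nH\rfloor)\,dH .
\]
For $n\ge1$ the integrands are supported in a fixed ball, and they are uniformly bounded by \eqref{e:dom}. Off the walls and the unit sphere, they converge to $J_\infty\,p(H)^2$ if $H\in\fa^+$ and $|H|<1$, and to $0$ otherwise. By dominated convergence, the integral has a finite positive limit $1/f$. Take $d=r+2m$.
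\end{proof}

\section{Proof of the Theorem}\label{s:end}

Proposition~\ref{p:growth} gives $V(n-1)/V(n)\to1$. So by Proposition~\ref{p:flip}, $fn^{-d}\,T(B_n)\to F$ strongly, and hence weakly. This is the Theorem for $x_0=o$ and $K=\operatorname{Stab}_G(o)$.

Let $B_n'$ be the balls defined by any other point $x_0$, and put $t=2\dist(o,x_0)$. Then $B_{n-t}\subset B'_n\subset B_{n+t}$. Lemma~\ref{l:marg}, with $E=B_{n+t}\setminus B_{n-t}$ and $E'=B'_n\setminus B_{n-t}$, gives
\[
\|T(B'_n)-T(B_{n-t})\|\le V(n+t)-V(n-t)=o(n^d).
\]
Hence $fn^{-d}\,T(B'_n)\to F$ strongly as well.

Finally, any other choice of $K$ with $G=KP$ replaces $\nu$ by an equivalent quasi-invariant measure $\nu'$. Multiplication by $(d\nu/d\nu')^{1/2}$ is a unitary equivalence between the two quasi-regular representations, and its tensor square intertwines the two flips. So the Theorem holds for every $K$ and $x_0$, with the same $d$ and $f$. \qed

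\subsection*{Remarks}
(1) The irreducibility of $\pi$ follows. If $\varphi$ and $\psi$ were unit vectors in orthogonal invariant subspaces, then $\langle M_n(\varphi\otimes\psi),\psi\otimes\varphi\rangle$ would be $0$ for all $n$. But it tends to $1$.

(2) Section~\ref{s:flip} uses the structure of semisimple groups only in Lemma~\ref{l:sep}. Proposition~\ref{p:flip} holds, with the same proof, for any unimodular locally compact group with a proper $K$-bi-invariant length function, acting continuously on a compact metrisable space $Y$. One needs the compact subgroup $K$ to be transitive on $Y$, and the functions $c_s$ to be jointly continuous and to separate points.

(3) The classical estimates and formulas for $\Xi$ \cite{An,Ma} identify $m$ as the number of indivisible positive roots. We did not need this.

\end{document}
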